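\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\def\Br{{\rm Br}}\def\Pic{{\rm Pic}}\def\Gal{{\rm Gal}}\def\CH{{\rm CH}}
\def\H{{\rm H}}\def\rk{{\rm rk}}\def\ch{{\rm ch}}
\def\P{{\mathbb P}}\def\A{{\mathbb A}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\C{{\mathbb C}}
\def\O{{\mathcal O}}\def\cA{{\mathcal A}}

\title{Intersections of two quadrics beyond class field theory and the circle method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that a quartic del Pezzo surface or a cubic surface with large Galois action and no rational point acquires no point over any tower of function fields of homogeneous spaces, of smooth complete intersections within the square-root barrier of the circle method, and of smooth intersections of two quadrics of dimension at least 3. We prove a similar statement, with fewer homogeneous spaces, for the generic intersection of two quadrics in $\P^5$. Thus, for intersections of two quadrics in $\P^n$, the cases $n\geq 6$, $n=5$ and $n=4$ are separated from each other.
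\end{abstract}

{\small\tableofcontents}

\section*{Introduction}

Over an arbitrary number field, unconditional proofs of the Hasse principle have two main sources. One is class field theory, which deals with homogeneous spaces of connected linear groups. The other is the circle method. Descent, fibration and passage to extensions of suitable degree carry these results to other varieties. The geometric part of such a proof exhibits the given variety as the target of a rational map from an iterated fibration whose fibres are of these two kinds.

For smooth intersections of two quadrics in $\P^n$, this was done by Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer for $n\geq 8$ \cite{CTSSD}, by Heath-Brown for $n=7$ \cite{HB}, and recently by Wei for $n=6$ \cite{Wei}. Morgan and Skorobogatov \cite{MS} treated $n=5$, and the main cases with $n=4$, using Kummer surfaces. They assume finiteness of Tate--Shafarevich groups, as did Wittenberg \cite{Wit} in earlier work. Over $\Q$, some families with $n=4$ are now covered by the announced rank one case of the Birch and Swinnerton-Dyer conjecture \cite{CTS}.

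One would like to know whether a better geometric construction could dispense with abelian varieties, as happened for $n=6$. We do not remove the finiteness hypothesis, and we prove no new case of the Hasse principle. We prove instead that for $n=4$ no construction of the above kind exists, and that for $n=5$ a large class of such constructions is excluded.

Let $\ell$ be a prime. Consider the following types of field extensions $F'/F$ in characteristic zero.
\begin{itemize}
\item[(H)] $F'$ is the function field of a homogeneous space of a connected linear algebraic group over $F$.
\item[(C)] $F'$ is the function field of a Weil restriction $R_{K/F}(V)$, where $K/F$ is finite and $V\subset\P^n_K$ is a smooth complete intersection of degrees $d_1,\ldots,d_r$ with $n\geq 2(d_1+\ldots+d_r)$.
\item[(Q)] $F'$ is the function field of a smooth complete intersection of two quadrics in $\P^n_F$, $n\geq 5$.
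\item[(O)] $F'/F$ is finite of degree prime to $\ell$.
\end{itemize}
The inequality in (C) is the range that square-root cancellation on the minor arcs would allow. A {\em tower} is a finite sequence of extensions.

\medskip

\noindent{\bf Theorem A} {\em
Let $k$ be a countable field of characteristic zero, for example a number field. Let $X$ be a quartic del Pezzo surface over $k$ and $\ell=2$, or a smooth cubic surface over $k$ and $\ell=3$. Assume that the invariants in $\Pic(X_{\bar k})$ of a Sylow $\ell$-subgroup of $\Gal(\bar k/k)$ have rank $1$. If $X$ has a point over a tower of extensions of $k$ of types {\rm (H), (C), (Q), (O)}, then $X$ has a $k$-point.}

\medskip

The assumption holds for a quartic del Pezzo surface when the image of Galois in $W({\rm D}_5)=(\Z/2)^4\rtimes{\rm S}_5$ contains $(\Z/2)^4$. This covers all surfaces in \cite[Theorem A]{MS}, except those with a Galois-stable line or pencil of conics, for which the Hasse principle was already known. For a cubic surface, the assumption holds when the image of Galois is $W({\rm E}_6)$.

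So a rational map to $X$ from an iterated fibration of the above kind exists only when $X$ already has a rational point, whatever the local behaviour of the fibration. The presence of (Q) shows that the passage from $n=4$ to $n\geq 5$ in \cite{Wit,MS} cannot be reversed by such a construction.

To state our result for $n=5$, say that an extension of type (H) is of type (H$_0$) if the homogeneous space has a point over every extension of $F$ with trivial Brauer group. This includes Severi--Brauer varieties, smooth quadrics of positive dimension, the varieties of isotropic $m$-dimensional subspaces of non-degenerate quadratic forms of rank greater than $2m$, and torsors for tori split by a Galois $2$-extension (Lemma \ref{H0}). An intersection of two quadrics in $\P^6$ acquires a point over a tower of type (H$_0$): one chooses a plane in a quadric of the pencil, and then a point on the resulting conic. This is the geometry used in \cite{Wei}.

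\medskip

\noindent{\bf Theorem B} {\em
Let $X\subset\P^5$ be the generic intersection of two quadrics, defined over the purely transcendental extension $k_0$ of $\Q$ generated by its $42$ coefficients. Let $k$ be the fixed field of a Sylow $2$-subgroup of $\Gal(\bar k_0/k_0)$. Over any tower of extensions of $k$ of types {\rm (H$_0$)} and {\rm (C)}, all closed points of $X$ have even degree.}

\medskip

Every $k$-torus is split by a $2$-extension, so torsors for all $k$-tori are allowed here. The two theorems give fields that separate the cases $n=4$, $n=5$ and $n\geq 6$.

\medskip

\noindent{\bf Corollary C} {\em
There are fields $F_4$ and $F_5$ of characteristic zero with the following properties.

{\rm (i)} Over each finite extension of $F_4$ or $F_5$, every smooth complete intersection of degrees $d_1,\ldots,d_r$ in $\P^n$, $n\geq 2(d_1+\ldots+d_r)$, has a rational point.

{\rm (ii)} The field $F_4$ has cohomological dimension $1$. All smooth intersections of two quadrics in $\P^n_{F_4}$, $n\geq 5$, have rational points, but one in $\P^4_{F_4}$ does not.

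{\rm (iii)} We have $\Br(F_5)=0$. All intersections of two quadrics in $\P^n_{F_5}$, $n\geq 6$, have rational points, but a smooth one in $\P^5_{F_5}$ does not.}

\medskip

The closest earlier work is by Colliot-Th\'el\`ene and Madore \cite{CTM}. They constructed del Pezzo surfaces without rational points over fields of cohomological dimension 1, using Riemann--Roch in degree 4 and Rost's degree formula in degrees 2 and 3. The part of Theorem A that involves only (H) and (O) is essentially theirs. The extensions (C) and (Q), and Theorem B, appear to be new.

Our tool is a homomorphism $K_0(X)\to\Z/\ell$ which is non-zero on closed points of degree prime to $\ell$. Its vanishing on twisted classes survives passage to the function field of a variety $V$, provided that the class of a point of $V$ is a combination of twisted classes in {\em topological} $K$-theory modulo $\ell$. For complete intersections, the Lefschetz theorem gives this property in the range (C). For $n=5$ the homomorphism is built from a line on $X$, and we need to control the Picard scheme of the surface of lines.

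Infinite towers of function fields go back to Merkurjev \cite{Mer}. The use of $K$-theory for index reduction comes from Schofield and van den Bergh \cite{SvdB}. For Euler characteristics as invariants related to the index, see \cite{ELW}.

Section \ref{S1} contains preliminaries on twisted classes and Brauer groups. In Section \ref{S2} we prove the general stability result and apply it to complete intersections. Theorem A is proved in Section \ref{S3}, and Theorem B and Corollary C in Section \ref{S4}.

\section{Preliminaries}\label{S1}

All ground fields are countable and of characteristic zero, so their algebraic closures embed into $\C$. A variety is called {\em nice} if it is smooth, projective and geometrically integral.

\subsection{Twisted classes}

Let $Y$ be a nice variety over $F$, and let $A$ be a central simple $F$-algebra with class $\beta\in\Br(F)$. By Morita equivalence over $\bar F$, a coherent $\O_Y\otimes_FA$-module gives a coherent sheaf on $Y_{\bar F}$, well-defined up to isomorphism. The classes of these sheaves generate a subgroup of $K_0(Y_{\bar F})$ that depends only on $\beta$. Its elements are called {\em $\beta$-twisted classes}. A class is {\em twisted} if it is $\beta$-twisted for some $\beta$.

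The following properties are immediate from the definition.
\begin{itemize}
\item The $0$-twisted classes are those that come from $K_0(Y)$.
\item Twisted classes are Galois-invariant.
\item Pullbacks and pushforwards of $\beta$-twisted classes are $\beta$-twisted. Duals are $(-\beta)$-twisted, and twists add under products.
\end{itemize}
The $\beta$-twisted classes on ${\rm Spec}(F)$ are the multiples of the index of $\beta$. Hence the Euler characteristic of any $\beta$-twisted class is divisible by this index. It also follows that a $\beta$-twisted class has a multiple, by an integer prime to $\ell$, that is twisted by the $\ell$-primary component of $\beta$.

For a nice variety $Y$ over $\C$, we write $K_{\rm top}(Y)$ for the Grothendieck group of complex topological vector bundles on $Y(\C)$. By the Riemann--Roch theorem of Atiyah and Hirzebruch \cite{AH1}, the formula $\chi(\xi)=\int\ch(\xi)\,{\rm td}(Y)$ extends the Euler characteristic to a homomorphism
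\begin{equation}\label{chi}
\chi\colon K_{\rm top}(Y)\to\Z.
\end{equation}

\subsection{Brauer groups}

For a nice variety $Z$ over $F$ there is an exact sequence, functorial in $Z$ and $F$,
\begin{equation}\label{HS}
0\to\Pic(Z)\to\Pic(Z_{\bar F})^{\Gal(\bar F/F)}\to\Br(F)\to\Br(Z),
\end{equation}
and $\Br(Z)$ injects into $\Br(F(Z))$. The second group in (\ref{HS}) is the group of $F$-points of the Picard scheme of $Z$.

\begin{lem}\label{const}
Let $Z$ and $V$ be nice varieties over $F$ with $\H^1(V,\O_V)=0$. An element of $\Br(F(V))$ that vanishes in $\Br(F(V\times Z))$ comes from $\Br(F)$.
\end{lem}
{\em Proof.} By (\ref{HS}) it is the image of an $F(V)$-point of the Picard scheme of $Z$. The geometric components of this scheme are abelian varieties, and the Albanese variety of $V$ is trivial. So the corresponding rational map from $V$ is constant, and the point is an $F$-point. \hfill$\Box$

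\begin{lem}\label{H0}
Suppose that $\Br(F)=0$.

{\rm (i)} A quadratic form over $F$ in more than $2m$ variables vanishes on a subspace of dimension $m$.

{\rm (ii)} Two quadratic forms over $F$ in at least $7$ variables have a common non-trivial zero.

{\rm (iii)} If an $F$-torus $T$ is split by a Galois $2$-extension $K/F$, then $\H^1(F,T)=0$.
\end{lem}
{\em Proof.} All ternary forms over $F$ are isotropic, which gives (i) by induction on $m$. For (ii), restrict the second form to a $3$-dimensional subspace on which the first one vanishes.

For a quadratic extension $F'/F$ the sequence $$\H^2(F,\Z/2)\to\H^2(F',\Z/2)\to\H^2(F,\Z/2)$$ is exact. By induction, $\Br(F')[2]=0$ for every field $F'$ between $F$ and $K$. Together with Hilbert's Theorem 90, this shows that the $\Gal(K/F)$-module $K^\times$ is cohomologically trivial. So is its tensor product $T(K)$ with the cocharacter lattice of $T$ \cite[Ch.~IX, Theorems 8 and 9]{CL}. \hfill$\Box$

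\section{A stable obstruction to rational points}\label{S2}

\subsection{Negligible varieties}

Fix a prime $\ell$, nice varieties $X$ and $Z$ over $k$, and a class $\lambda\in K_0(X_{k(Z)})$ of rank 1. For an extension $F/k$ and $w\in K_0(X_{\bar F})$, put
$$\varphi(w)=\chi\big(X_{\bar F(Z)},\,w\cdot\lambda\big)\bmod\ell.$$
This does not change when $F$ is enlarged.

\begin{defi}{\rm
An extension $F/k$ is {\em obstructed} if $\varphi$ vanishes on all twisted classes on $X_F$.}
\end{defi}

For a closed point $P$ of $X_F$ we have $\varphi([\O_P])=\deg(P)\bmod\ell$. Thus, if $F$ is obstructed, all closed points of $X_F$ have degree divisible by $\ell$. Subextensions and increasing unions of obstructed extensions are obstructed.

\begin{lem}\label{split}
Let $w$ be a twisted class on $X_F$ with $\varphi(w)\neq0$. Then a multiple of $w$ by an integer prime to $\ell$ is twisted by an element of the kernel of $\Br(F)\to\Br(F(Z))$.
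\end{lem}
{\em Proof.} After taking such a multiple, $w$ is $\beta$-twisted with $\beta$ of $\ell$-power order. Then $w\cdot\lambda$ is a $\beta_{F(Z)}$-twisted class on $X_{F(Z)}$ whose Euler characteristic is prime to $\ell$. The index of $\beta_{F(Z)}$ is therefore both a power of $\ell$ and prime to $\ell$. \hfill$\Box$

\begin{defi}{\rm
A nice variety $V$ over $F$ is {\em negligible} if $\H^1(V,\O_V)=0$ and, for every embedding $\bar F\to\C$, the class of a point in $K_{\rm top}(V_\C)/\ell$ is a sum of images of twisted classes on $V$.}
\end{defi}

For example, $V$ is negligible if $\H^1(V,\O_V)=0$ and $V$ has a zero-cycle of degree prime to $\ell$.

\begin{prop}\label{stable}
If $F/k$ is obstructed and $V$ is a negligible variety over $F$, then $F(V)/k$ is obstructed.
\end{prop}
{\em Proof.} Suppose that $w$ is a twisted class on $X_{F(V)}$ with $\varphi(w)\neq0$. By Lemmas \ref{split} and \ref{const}, we can assume that it is twisted by the class of $A\otimes_FF(V)$, where $A$ is a central simple $F$-algebra. Coherent $\O\otimes_FA$-modules on $X_{F(V)}$ extend to $X_F\times V$. Hence $w$ is the restriction to the geometric generic fibre of a twisted class $\tilde w$ on $X_F\times V$.

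Choose an embedding $\bar F(Z)\to\C$ and a point $v\in V(\C)$. The Euler characteristic is constant in families, so
$$\varphi(w)=\chi\big(X_\C\times V_\C,\ \tilde w\cdot(\lambda\boxtimes[\O_v])\big)\bmod\ell.$$
There are twisted classes $a_i$ on $V$ such that $[\O_v]-\sum a_i\in\ell K_{\rm top}(V_\C)$. Let $p\colon X_F\times V\to X_F$ be the projection. By (\ref{chi}) and the projection formula,
$$\varphi(w)=\sum_i\chi\big(\tilde w\cdot(\lambda\boxtimes a_i)\big)=\sum_i\varphi\big(p_*(\tilde w\cdot(1\boxtimes a_i))\big)\quad\text{in }\Z/\ell.$$
Each $p_*(\tilde w\cdot(1\boxtimes a_i))$ is a twisted class on $X_F$, so the sum is zero. This is a contradiction. \hfill$\Box$

\begin{lem}\label{SB}
Severi--Brauer varieties are negligible.
\end{lem}
{\em Proof.} Let $V_{\bar F}\cong\P^n_{\bar F}$. The class of $\O(1)$ is twisted, hence so is that of $\Omega^i(i)$. A non-zero section of the twisted tangent bundle $T(-1)$ vanishes at one reduced point $v$. Its Koszul complex gives $[\O_v]=\sum_i(-1)^i[\Omega^i(i)]$. \hfill$\Box$

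\subsection{Complete intersections}

On a projective space, and on its subvarieties, we write $x=1-[\O(-1)]$. Thus $K_0(\P^n)=K_{\rm top}(\P^n)=\Z[x]/(x^{n+1})$, and $x^j$ is the class of a linear subspace of codimension $j$.

\begin{lem}\label{CI}
Let $V\subset\P^n_\C$ be a smooth complete intersection of degrees $d_1,\ldots,d_r$, where $r\geq1$ and $n\geq2\sum d_j$. Let $q_j$ be the largest power of $\ell$ dividing $d_j$, and let $e=\sum q_j$ and $c=\prod(d_j/q_j)$. If $W\subset V$ is a transversal linear section of codimension $n-e$ and $v\in V(\C)$, then
$$[\O_W]-c[\O_v]\in\ell K_{\rm top}(V).$$
\end{lem}
{\em Proof.} Let $i\colon V\to\P^n$ be the embedding. Since $(1-x)^{q_j}\equiv1-x^{q_j}\bmod\ell$, we have
$$i_*[\O_W]=x^{n-e}\prod_j\big(1-(1-x)^{d_j}\big)\equiv cx^n\pmod\ell.$$
So, for $\xi=[\O_W]-c[\O_v]$, the class $i_*\xi$ is divisible by $\ell$.

Let $m=\dim W=e-r$. As $e\leq\sum d_j$, we have $2m<n-r=\dim V$. For $Y=V$ or $Y=\P^n$, let $F_j(Y)\subset K_{\rm top}(Y)$ be the subgroup of classes whose Chern character is Poincar\'e dual to an element of $\bigoplus_{t\leq j}\H_{2t}(Y,\Q)$. The integral cohomology of $Y$ is torsion-free. By \cite[\S2.5]{AH2}, we have $F_{-1}(Y)=0$, and the leading term of the Chern character gives isomorphisms
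$$F_j(Y)/F_{j-1}(Y)\cong\H_{2j}(Y,\Z).$$
By Riemann--Roch \cite{AH1}, the pushforward $i_*$ in topological $K$-theory maps $F_j(V)$ to $F_j(\P^n)$ and induces the natural maps $\H_{2j}(V,\Z)\to\H_{2j}(\P^n,\Z)$. For $j\leq m$ these are bijective by the Lefschetz hyperplane theorem. Thus $i_*\colon F_m(V)\to F_m(\P^n)$ is an isomorphism.

Now $\xi\in F_m(V)$, and $F_m(\P^n)$ is saturated in $K_{\rm top}(\P^n)$. Hence $i_*\xi\in\ell F_m(\P^n)$, and so $\xi\in\ell F_m(V)$. \hfill$\Box$

\begin{prop}\label{C}
The Weil restrictions $R_{K/F}(V)$ in {\rm (C)} are negligible.
\end{prop}
{\em Proof.} Choose a transversal linear section $W\subset V$ over $K$ as in Lemma \ref{CI}. Over $\C$, the embedding $R_{K/F}(W)\subset R_{K/F}(V)$ is the product of the conjugates of $W\subset V$. By the lemma, the class of the structure sheaf of $R_{K/F}(W)$ is congruent modulo $\ell$ to $c^{[K:F]}$ times the class of a point. The integer $c$ is prime to $\ell$. Finally, $\H^1(\O)$ vanishes for a product of Fano varieties. \hfill$\Box$

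\section{Del Pezzo surfaces}\label{S3}

Let $X$, $k$ and $\ell$ be as in Theorem A, and assume that $X(k)=\emptyset$. Then all closed points of $X$ have degree divisible by $\ell$. For quartic del Pezzo surfaces this follows from the theorems of Amer--Brumer and Springer \cite{Bru}. For cubic surfaces it is the Cassels--Swinnerton-Dyer conjecture, proved by Alexeev and Schreieder \cite{AS}.

\subsection{The obstruction}

We take $Z=X$ and $\lambda=1-[\O_\eta]$, where $\eta\in X(k(X))$ is the generic point. Then
$$\varphi(w)=\chi(w)-\rk(w)\bmod\ell.$$
Let $\cA$ be the class of extensions $F/k$ such that
\begin{itemize}
\item[(a)] every finite subextension of $F/k$ has degree prime to $\ell$;
\item[(b)] every closed point of $X_F$ has degree divisible by $\ell$.
\end{itemize}
It contains $k$, and it is stable under subextensions and increasing unions. It is also stable under (O). Indeed, if $F'/F$ is finite, and $k_1\subset k_1'$ are the algebraic closures of $k$ in $F$ and $F'$, then $[k_1':k_1]=[k_1'F:F]$ divides $[F':F]$. This gives (a), and (b) follows by pushing forward zero-cycles. Condition (a) is preserved by function fields of geometrically integral varieties.

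\begin{lem}\label{dp}
Every $F\in\cA$ is obstructed. If $V$ is a negligible variety over $F$, then $F(V)\in\cA$.
\end{lem}
{\em Proof.} By (a), the image of $\Gal(\bar F/F)$ in the automorphism group of $\Pic(X_{\bar k})$ contains a Sylow $\ell$-subgroup of the image of $\Gal(\bar k/k)$. The canonical class is primitive, so it generates $\Pic(X_{\bar F})^{\Gal(\bar F/F)}$. By (\ref{HS}), the map $\Br(F)\to\Br(F(X))$ is injective. In view of Lemma \ref{split}, it is enough to show that $\varphi$ vanishes on $K_0(X_F)$.

This group is generated by line bundles and closed points. Closed points are dealt with by (b). Let $d\in\{3,4\}$ be the degree of $X$. Riemann--Roch gives $\chi(\omega_X^{\otimes j})-1=dj(j-1)/2$, which is divisible by $\ell$. Thus $F$ is obstructed. The second statement follows from Proposition \ref{stable}. \hfill$\Box$

\subsection{Intersections of two quadrics of higher dimension}

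We use two facts about a smooth intersection of two quadrics $V\subset\P^5$ over an algebraically closed field. Its variety of lines is an abelian surface \cite{Reid}. Sending a line to its class is a bijection from the set of lines to the set of elements of degree 1 in $\CH^2(V)$ \cite[\S4]{BW}.

\begin{prop}\label{Q}
The class $\cA$ is stable under extensions of type {\rm (Q)}.
\end{prop}
{\em Proof.} Let $F\in\cA$, and let $V\subset\P^n_F$ be a smooth intersection of two quadrics, $n\geq5$. It has a zero-cycle of degree 4, so it is negligible if $\ell=3$. Let $\ell=2$.

Assume first that $n=5$, and suppose that $X_{F(V)}$ has a closed point of odd degree. Let $w\in K_0(X_F\times V)$ be the class of the structure sheaf of its closure. Let $p$ and $q$ be the projections to $X_F$ and $V$. Put $E=F(X)$ and
$$\mu=q_*(w\cdot p^*\lambda)\in K_0(V_E).$$
The rank $\rho$ of $\mu$ is the degree of our closed point, so it is odd. For every $j$, Lemma \ref{dp} gives
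$$\chi(\mu\cdot[\O(j)])\equiv\varphi\big(p_*(w\cdot q^*[\O(j)])\big)=0\pmod2.$$
The Euler pairing on $K_0(\P^5)$ is unimodular. Thus $i_*\mu\equiv0\bmod2$, where $i\colon V\to\P^5$ is the embedding.

Since $\Pic(V_E)$ is generated by $\O(1)$, we can write $\mu=\rho+sx+\nu$, where $s\in\Z$ and $\nu$ is supported in dimension at most 1. Let $m$ be the degree of the 1-cycle attached to $\nu$. We have $i_*1=(2x-x^2)^2\equiv x^4\bmod2$. So the coefficient of $x^4$ in $i_*\mu$ is congruent to $\rho+m$ modulo 2, and $m$ is odd.

Linear sections give 1-cycles of degree 4, so $V_E$ has a 1-cycle of degree 1. Over $\bar E$ this cycle is rationally equivalent to a unique line, which is therefore defined over $E$. We obtain a rational map from $X_F$ to the variety of lines of $V$. It is constant, because $X$ is geometrically rational and the target is geometrically an abelian surface. Hence $V$ contains an $F$-line and is negligible. This contradicts Lemma \ref{dp}, so $F(V)\in\cA$.

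For $n>5$, take a smooth linear section $V'\subset V$ of dimension 3. Then $F(V')\in\cA$, and $V$ has a point over $F(V')$, so it is negligible over this field. Thus $F(V'\times V)$ and its subfield $F(V)$ are in $\cA$. \hfill$\Box$

\subsection{Proof of Theorem A}

We have seen that $\cA$ is stable under (O) and (Q). It is stable under (C) by Proposition \ref{C} and Lemma \ref{dp}. It remains to treat (H).

Let $F\in\cA$ and put $F^{(0)}=F$. Given $F^{(j)}$, adjoin one after another the function fields of the countably many Severi--Brauer varieties over $F^{(j)}$. Let $F^{(j+1)}$ be the fixed field of a Sylow $\ell$-subgroup of the absolute Galois group of the resulting field. By Lemmas \ref{SB} and \ref{dp}, the union $\hat F$ of the fields $F^{(j)}$ is in $\cA$. Its absolute Galois group is a pro-$\ell$ group and $\Br(\hat F)=0$, so $\hat F$ has cohomological dimension at most 1.

Let $V$ be a homogeneous space of a connected linear group $G$ over $F$. By theorems of Steinberg and Springer, $V$ has a point over any perfect extension of $F$ of cohomological dimension at most 1 \cite[Ch.~III, \S2.4]{CG}. So $V_{\hat F}$ is dominated by $G_{\hat F}$ and is unirational. Therefore $F(V)$ embeds over $F$ into the function field of a projective space over $\hat F$. This field is in $\cA$ by Lemma \ref{dp}, hence so is $F(V)$.

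Thus every tower in Theorem A is in $\cA$, and by (b) the surface $X$ has no point over it. \hfill$\Box$

\section{Intersections of two quadrics in $\P^5$}\label{S4}

Let $X$ and $k_0$ be as in Theorem B, and write $\Gamma=\Gal(\bar k_0/k_0)$. A bar denotes base change to $\bar k_0$. We fix an embedding $\bar k_0\to\C$ and use Betti cohomology.

Let $Z$ be the surface of lines of $X$, and let $H\in\Pic(Z)$ be the Pl\"ucker class. The groups $\H^{2j}(X,\Q)$, $0\leq j\leq3$, are one-dimensional. The universal line induces an isomorphism $\H^3(X,\Q)\cong\H^1(Z,\Q)$ of four-dimensional spaces \cite[Ch.~4]{Reid}.

Let $L\subset X_{k_0(Z)}$ be the generic line. We apply Section \ref{S2} with
$$\ell=2,\qquad\lambda=1-[\O_L].$$

\subsection{The surface of lines}

\begin{lem}\label{pic}
The group $\Pic(\bar Z)^\Gamma$ is generated by $H$.
\end{lem}
{\em Proof.} The variety $Z\times Z$ is the generic fibre, over the space $\A^{42}$ of pairs of quadratic forms, of the scheme of triples consisting of a pair of forms and two lines on which they vanish.

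Two skew lines impose 6 independent conditions on a quadratic form. So the triples with skew lines form a vector bundle over an open subset of the square of the Grassmannian. The Picard group of the corresponding open subset of $Z\times Z$ is therefore generated by the two pullbacks $H_1,H_2$ of $H$.

Two distinct incident lines impose 5 conditions. The triples with such lines form a vector bundle of rank 32 over an irreducible variety of dimension 13. The diagonal of $Z\times Z$ has codimension 2. Hence the locus of incident pairs in $Z\times Z$ contains at most one prime divisor. Call it $D$, or put $D=0$ if there is none. Then $\Pic(Z\times Z)$ is generated by $H_1,H_2,D$.

Pull back the diagonal of $X\times X$ to the square of the universal line, and push it forward to $Z\times Z$. The result is a divisor class supported on the incident pairs, so it is a multiple of $D$. Its K\"unneth component in $\H^1(Z,\Q)^{\otimes2}$ is the image of the component of the diagonal in $\H^3(X,\Q)^{\otimes2}$, which is non-zero. Thus $D$ has a non-zero component in $\H^1(Z,\Q)^{\otimes2}$.

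Let $M\in\Pic(\bar Z)^\Gamma$, and let $M_1,M_2$ be its two pullbacks. By functoriality of (\ref{HS}), they have the same image in $\Br(k_0)$. So $M_1-M_2=aH_1+bH_2+cD$ for some integers $a,b,c$. The left hand side has no component in $\H^1(Z,\Q)^{\otimes2}$, hence $c=0$. Restricting to $\bar Z\times\{z\}$ gives $M=aH$. \hfill$\Box$

\begin{lem}\label{four}
Let $k'/k_0$ be an extension of odd degree. The degree of any class in $\CH^2(\bar X)$ fixed by $\Gal(\bar k_0/k')$ is divisible by $4$.
\end{lem}
{\em Proof.} Taking the norm, we can assume that $k'=k_0$. The universal line defines a $\Gamma$-equivariant map $\CH^2(\bar X)\to\Pic(\bar Z)$. It sends the square of the hyperplane class, which has degree 4, to $H$. As $\H^4(X,\Q)$ is one-dimensional, a class of degree $m$ goes to a class numerically equivalent to $(m/4)H$. Now apply Lemma \ref{pic}. \hfill$\Box$

\subsection{Twisted classes on the generic threefold}

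Let $N$ be the image of $K_0(\bar X)$ in $\H^*(X,\Q)$ under the Chern character. It is free with basis $1,x,l,p$, where $l$ is the class of the sheaf $\O(-1)$ on a line and $p$ is the class of a point. The group $\Gamma$ acts trivially on $N$. Linear sections of $X$ are quartic del Pezzo surfaces and quartic curves of genus 1. This gives
$$x^2=4l,\quad xl=p,\quad x^3=4p,\qquad\chi(1)=\chi(x)=\chi(p)=1,\quad\chi(l)=0.$$
We have $\lambda=1-l-p$ in $N$. For $w\in N$ put
$$e(w)=\chi(w\cdot(x-p)),\qquad f(w)=\chi(w\cdot\lambda).$$
Evaluating on the basis shows that $e(w)$ and $f(w)$ are the coefficients of $l$ and $p$ in $w$. In particular, $\varphi=f\bmod2$.

Let $N_0\subset N$ be the subgroup generated by the powers of $x$, or equivalently by the classes $[\O(j)]$. It consists of the classes $w$ with $e(w)\equiv f(w)\equiv0\bmod4$, and it is stable under duality.

\begin{prop}\label{start}
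Every extension $k'/k_0$ of odd degree is obstructed.
\end{prop}
{\em Proof.} Let $w\in K_0(\bar X)$ be a twisted class on $X_{k'}$. It is fixed by $\Gal(\bar k_0/k')$. Subtracting a combination of $1$ and $x$, we get an invariant class supported in dimension at most 1. Its second Chern class is an invariant element of $\CH^2(\bar X)$ of degree $-e(w)$. By Lemma \ref{four}, $e(w)$ is divisible by 4. Thus $w\equiv f(w)p\bmod N_0$, and the dual class satisfies $w^\vee\equiv-f(w)p\bmod N_0$. In particular,
\begin{equation}\label{ww}
e(w)e(w^\vee)\equiv0\pmod{16},\qquad f(w)f(w^\vee)\equiv-f(w)^2\pmod4.
\end{equation}
The class $w\boxtimes w^\vee$ is $0$-twisted, so it comes from $K_0((X\times X)_{k'})$. Pushing forward to $k_0$, we obtain $U\in K_0(X\times X)$ with
$$\ch(U)=n\,\ch(w\boxtimes w^\vee),\qquad n=[k':k_0].$$

Let us find generators of $K_0(X\times X)$. The variety $X$ is the generic fibre over $\A^{42}$ of a vector bundle over $\P^5$. So $K_0(X)$ is generated by the powers of $x$. Two distinct points impose independent conditions on quadratic forms. So the complement to the diagonal in $X\times X$ is the generic fibre over $\A^{42}$ of a vector bundle over an open subset of $\P^5\times\P^5$. Writing $\Delta\colon X\to X\times X$ for the diagonal, we deduce from the localisation sequence that
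$$U=\sum_{i,j}a_{ij}\,x^i\boxtimes x^j+\sum_{j=0}^3c_j\,\Delta_*(x^j),\qquad a_{ij},c_j\in\Z.$$
Among these generators, only $\Delta_*(1)$ has a Chern character with non-zero component in $\H^3(X,\Q)^{\otimes2}$. The class $\ch(U)$ has no such component, hence $c_0=0$.

Pair $U$ with $(x-p)\boxtimes(x-p)$. The term $x^i\boxtimes x^j$ gives $e(x^i)e(x^j)$, which is divisible by 16. The term $\Delta_*(x^j)$ gives $\chi(x^j(x-p)^2)=\chi(x^{j+2})$, which equals $4,0,0$ for $j=1,2,3$. Therefore
$$n\,e(w)e(w^\vee)\equiv4c_1\pmod{16},$$
and (\ref{ww}) shows that 4 divides $c_1$.

Now pair $U$ with $\lambda\boxtimes\lambda$. The term $x^i\boxtimes x^j$ gives $f(x^i)f(x^j)$, again divisible by 16. Since $\lambda^2=1-2l-2p$, the term $\Delta_*(x^j)$ gives $\chi(x^j\lambda^2)=-1,0,4$ for $j=1,2,3$. Therefore
$$n\,f(w)f(w^\vee)\equiv-c_1\equiv0\pmod4.$$
As $n$ is odd, (\ref{ww}) shows that $f(w)$ is even. That is, $\varphi(w)=0$. \hfill$\Box$

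\subsection{Proofs of Theorem B and Corollary C}

\noindent{\em Proof of Theorem B.} The field $k$ is a union of extensions of $k_0$ of odd degree, so it is obstructed by Proposition \ref{start}. It is enough to show that extensions of types (C) and (H$_0$) of an obstructed field $F$ are obstructed.

For (C), this follows from Propositions \ref{stable} and \ref{C}. For (H$_0$), adjoin to $F$ the function fields of all its Severi--Brauer varieties, repeat this countably many times, and let $\hat F$ be the union. Then $\Br(\hat F)=0$, and $\hat F$ is obstructed by Proposition \ref{stable} and Lemma \ref{SB}. A homogeneous space $V$ as in (H$_0$) has an $\hat F$-point, so $V_{\hat F}$ is unirational. Thus $F(V)$ embeds over $F$ into the function field of a projective space over $\hat F$, which is obstructed. \hfill$\Box$

\medskip

\noindent{\em Proof of Corollary C.} Over $\bar\Q(a_1,\ldots,a_5)$, consider the quartic del Pezzo surface
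$$\sum_{i=1}^5a_iu_i^2=\sum_{i=1}^5i\,a_iu_i^2=0.$$
The first form is anisotropic, so there is no rational point. The five singular quadrics of the pencil have discriminants $\prod_{j\neq i}a_j$ modulo squares. These generate a group of order 16, so the image of Galois is the subgroup $(\Z/2)^4$ of $W({\rm D}_5)$, and Section \ref{S3} applies.

Starting from $\bar\Q(a_1,\ldots,a_5)$, repeat the following step countably many times. Adjoin one after another the function fields of all Severi--Brauer varieties, and of all varieties in (C) and (Q), defined over the current field. Then pass to the fixed field of a Sylow 2-subgroup of the absolute Galois group.

The union $F_4$ is in $\cA$, so our surface has no $F_4$-point. Each variety of the listed kinds over $F_4$ is defined at a finite stage and so has an $F_4$-point. The absolute Galois group of $F_4$ is a non-trivial pro-2 group and $\Br(F_4)=0$, so $F_4$ has cohomological dimension 1.

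To construct $F_5$, start from the field $k$ of Theorem B and proceed in the same way, using only Severi--Brauer varieties and the varieties in (C), with no algebraic extensions. By Theorem B, the generic threefold has no $F_5$-point. Intersections of two quadrics in $\P^n_{F_5}$, $n\geq6$, have points by Lemma \ref{H0} (ii). \hfill$\Box$

\begin{rem}{\rm
We do not know whether Theorem B holds for all extensions of types (H) and (O). Such extensions may create new points of the Picard scheme of $Z$, either directly or on the finite covers needed to split a group, and then Lemma \ref{const} does not apply. In particular, we leave open whether every smooth intersection of two quadrics in $\P^5$ over a field of cohomological dimension 1 has a rational point.}
\end{rem}

\end{document}
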